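\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Zeros of random trigonometric polynomials]{A short proof of the
central limit theorem for the zeros of random trigonometric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Granville and Wigman proved that the number of zeros of a stationary
Gaussian trigonometric polynomial of degree $N$ has variance asymptotic
to $cN$, with $c>0$, and obeys a central limit theorem, and that the same
holds in short intervals. We give a short proof of these results. It rests
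on the observation that the winding number of the curve $y'|y'|+iy$ counts
the zeros of $y$, and is the integral of a function of $(y,y',y'')$ which
is square integrable for the Gaussian measure.
\end{abstract}

\maketitle

\section{Introduction}

The number of zeros of a random function is a singular functional of it:
Kac's counting formula involves a delta function. Much of the work in
proving limit theorems for the zeros goes into handling this singularity.
In this paper we replace the delta function by an ordinary square
integrable function, and apply this to random trigonometric polynomials.

\subsection{Background}

Dunnage~\cite{DN} found the asymptotic mean number of zeros of a random
cosine polynomial. Qualls~\cite{Q} introduced the stationary ensemble
\begin{equation*}
X_N(t)=\frac{1}{\sqrt N}\sum_{n=1}^{N}(a_n\sin nt+b_n\cos nt),
\end{equation*}
where the $a_n$ and $b_n$ are independent standard Gaussians. By Rice's
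formula, the number $Z_{X_N}$ of its zeros on $[0,2\pi]$ has mean
$2\sqrt{\lambda_2}$, where $\lambda_2=\frac1N\sum_{n\le N}n^2$.
Bogomolny, Bohigas and Leboeuf~\cite{BBL} predicted that its variance is
asymptotic to $cN$, with $c\approx0.558$.

Granville and Wigman~\cite{GW} proved the variance asymptotics together
with a central limit theorem. Adapting the method of Malevich~\cite{ML}
and Cuzick~\cite{CZ}, they approximate $X_N$ by a process with short range
dependence. This calls for a delicate comparison of two zero counts, and
for a bound on a third moment.

Aza\"is and Le\'on~\cite{AL} gave a simpler proof, valid for crossings of
any level, by means of the Wiener chaos expansion of the zero count
\cite{SL,KL}; with Dalmao~\cite{ADL} they also treated Dunnage's ensemble.
In this method one mollifies the delta function, justifies the passage to
the limit by Rice's formula for the second moment, bounds the tail of the
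expansion uniformly in $N$, and shows that the individual chaoses are
asymptotically Gaussian.

Gass~\cite{GA} gave a further proof by finding the asymptotics of all the
cumulants from the Kac--Rice densities of all orders. Recently Huang, Su
and Wang~\cite{HSW}, taking the variance asymptotics as known, obtained a
nearly optimal rate of convergence using Ornstein--Uhlenbeck
regularization and the Malliavin--Stein method.

\subsection{Statement of results}

We give a new proof of the two theorems of~\cite{GW}.

\begin{theorem}
\label{thm:main}
There is a constant $c>0$ such that, as $N\to\infty$, we have
$\Var Z_{X_N}\sim cN$, and $(Z_{X_N}-\E Z_{X_N})/\sqrt{cN}$ converges
weakly to $N(0,1)$.
\end{theorem}

We also recover the value of the constant. With $g(x)=\frac{\sin x}{x}$,
it is
\begin{equation}
\label{eq:c}
c=\frac{2}{\sqrt3}+\frac{4}{3\pi}\int_0^\infty h(x)\,dx,
\end{equation}
where
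\begin{equation*}
h=\frac{1-g^2-3g'^2}{(1-g^2)^{3/2}}\Big(\sqrt{1-R^2}+R\arcsin R\Big)-1,
\qquad
R=\frac{g''(1-g^2)+gg'^2}{\frac13(1-g^2)-g'^2}.
\end{equation*}

Write $Z_{X_N}(\alpha,\beta)$ for the number of zeros of $X_N$ on
$[\alpha,\beta]$.

\begin{theorem}
\label{thm:short}
Let $0\le\alpha_N<\beta_N\le2\pi$, and suppose that
$T_N:=N(\beta_N-\alpha_N)$ tends to infinity. Then, with the same constant
$c$, we have $\Var Z_{X_N}(\alpha_N,\beta_N)\sim cT_N/2\pi$, and
\begin{equation*}
\frac{Z_{X_N}(\alpha_N,\beta_N)-\E Z_{X_N}(\alpha_N,\beta_N)}
{\sqrt{cT_N/2\pi}}
\end{equation*}
converges weakly to $N(0,1)$.
\end{theorem}

\subsection{Plan of the paper}

In section~\ref{sec:formula} we write the number of zeros as an integral.
In section~\ref{sec:clt} we prove a central limit theorem for integrals of
this kind. Section~\ref{sec:proof} combines the two, shows that $c>0$, and
derives~\eqref{eq:c}.

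\subsection{On the proof of Theorem \ref{thm:main}}

It is classical that the zeros of a function $y$ are counted by the
half-turns of the curve $y'+iy$ about the origin. Up to a bounded error,
their number is therefore
\begin{equation*}
\frac1\pi\int\frac{y'^2-yy''}{y^2+y'^2}\,dx.
\end{equation*}
Angst and Poly~\cite[section 2]{AP} give a family of such closed formulas,
built from the ratio $y'/y$, and use them to prove a law of large numbers.
Theirs is the closest earlier work to our starting point. For a
nondegenerate Gaussian vector $(y,y',y'')$, however, the integrand above
just fails to have a second moment: there is a logarithmic divergence at
$y=y'=0$.

We use the curve $y'|y'|+iy$ instead. The reason is that, at distance
$\epsilon$ from a double zero, $y'$ has size $\epsilon$ whereas $y$ has
size $\epsilon^2$. Once the two coordinates are balanced in this way, the
integrand has size $1/\epsilon$ only on a set of probability about
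$\epsilon^3$, and so is square integrable. This is the one new ingredient;
we have not found it in the literature.

The integrand can then be approximated in $L^2$ by polynomials, and the
theorem follows from the standard argument of Breuer and Major~\cite{BM},
with the correlation inequality of Gebelein~\cite{GE} and
Arcones~\cite{AR}. We give this argument in full, since our process varies
with $N$ and is periodic. It is short because the covariance decays like
$1/x$. The variance asymptotics and the limit law come out together, for
all intervals at once.

No regularization of the zero count, chaos expansion of it, or fourth
moment theorem is needed. Apart from textbook facts on Hermite polynomials
and Gaussian moments, the proof of Theorems~\ref{thm:main}
and~\ref{thm:short} quotes only Rice's formula for the mean, to show that
$c\ne0$. Rice's formula for the second moment is used only afterwards, to
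put $c$ in the form~\eqref{eq:c}. We do not reprove the finer results of
\cite{GA} and~\cite{HSW}.

\section{A formula for the number of zeros}
\label{sec:formula}

Define
\begin{equation*}
\phi(u,v,w)=\frac{|v|\,(v^2-2uw)}{\pi\,(u^2+v^4)},
\end{equation*}
with $\phi(0,0,w)=0$. This function is \emph{even}, that is,
$\phi(-z)=\phi(z)$ for $z\in\R^3$.

\begin{proposition}
\label{prop:count}
Let $y\in C^2[0,T]$ be a real function such that $y$ and $y'$ have no
common zero, and let $Z$ be the number of zeros of $y$ on $(0,T]$. Then
\begin{equation}
\label{eq:count}
\bigg|Z-\int_0^T\phi(y,y',y'')\,dx\bigg|<1.
\end{equation}
Moreover,
\begin{equation}
\label{eq:phi bound}
|\phi(u,v,w)|\le(1+2|w|)\,|uv|^{-1/3}.
\end{equation}
\end{proposition}

\begin{proof}
The function $v|v|$ has the continuous derivative $2|v|$. Hence
$\gamma=y'|y'|+iy$ is a $C^1$ curve avoiding the origin, and has a $C^1$
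argument $\theta$, with
\begin{equation*}
\theta'=\frac{\operatorname{Im}(\bar\gamma\gamma')}{|\gamma|^2}
=\frac{|y'|(y'^2-2yy'')}{y^2+y'^4}=\pi\phi(y,y',y'').
\end{equation*}
The zeros of $y$, which are finite in number, are the points where
$\theta\in\pi\Z$, and at each of them $\theta'=1/|y'|>0$. Thus
$\lfloor\theta/\pi\rfloor$ is a right-continuous step function which jumps
by $+1$ at each zero in $(0,T]$, and nowhere else. So
$Z=\lfloor\theta(T)/\pi\rfloor-\lfloor\theta(0)/\pi\rfloor$, which
gives~\eqref{eq:count}.

Next let $D=(u^2+v^4)^{1/4}$, so that $|u|\le D^2$ and $|v|\le D$. Then
$|\phi|\le(1+2|w|)/D$ and $|uv|\le D^3$, which
gives~\eqref{eq:phi bound}.
\end{proof}

\section{A central limit theorem for even functionals}
\label{sec:clt}

\subsection{The basic setting}

Let $Y_N(x)=X_N(x/N)$. This is a centered stationary Gaussian process of
period $2\pi N$, with covariance function
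\begin{equation*}
r_N(x)=\frac1N\sum_{n=1}^N\cos\frac{nx}{N}.
\end{equation*}
For the sake of~\eqref{eq:c} we also allow $N=\infty$. We let $Y_\infty$
be the centered stationary Gaussian process, with smooth paths, whose
covariance function is $r_\infty(x)=\int_0^1\cos(sx)\,ds=g(x)$.

\begin{notation}
Throughout, $T$ is large and $N\in\N\cup\{\infty\}$ satisfies
$T\le2\pi N$. Limits are taken as $T\to\infty$, with $N$ varying
arbitrarily subject to this condition; in particular $N\to\infty$. We
write $A\ll B$ or $A=O(B)$ if $|A|\le CB$, where $C$ is an absolute
constant unless subscripts indicate otherwise.
\end{notation}

Put $V(x)=(Y_N(x),Y_N'(x),Y_N''(x))$. Let $\mathcal H$ be the space of
even Borel functions $f:\R^3\to\R$ for which
\begin{equation*}
\|f\|^2:=\int_{\R^3}f(z)^2e^{-|z|^2/6}\,dz<\infty,
\end{equation*}
and for $f\in\mathcal H$ define
\begin{equation*}
W(f)=\frac1{\sqrt T}\int_0^T\big(f(V(x))-\E f(V(x))\big)\,dx.
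\end{equation*}

\begin{proposition}
\label{prop:clt}
For every $f\in\mathcal H$ there is a number $\sigma(f)\ge0$ such that
$\E W(f)^2\to\sigma(f)^2$ and $W(f)$ converges weakly to
$N(0,\sigma(f)^2)$.
\end{proposition}

We prove this for polynomials in Lemma~\ref{lem:poly}, and
Lemma~\ref{lem:cov} will allow us to pass to general $f$.

\subsection{Preliminaries}

Let $d(x)$ be the distance from $x$ to $2\pi N\Z$, with $d(x)=|x|$ if
$N=\infty$, and let $\omega(x)=1/(1+d(x))$. Since $[0,T]$ covers at most
one period, for every $y$ we have
\begin{equation}
\label{eq:omega}
\int_0^T\omega(x-y)\,dx\le2\log(1+T),\qquad
\int_0^T\omega(x-y)^2\,dx\le2.
\end{equation}

For $j\ge0$, the derivative $r_N^{(j)}(x)$ is the real part of
$\frac{i^j}{N}\sum_{n\le N}(n/N)^je^{inx/N}$. This is a Riemann sum, so
$r_N^{(j)}(x)\to g^{(j)}(x)$ for each fixed $x$. The weights $(n/N)^j$ are
nondecreasing and at most $1$, and the geometric sums
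$\sum_{n=m}^Ne^{inx/N}$ have modulus at most
$1/|\sin(x/2N)|\le\pi N/d(x)$. Partial summation therefore gives
\begin{equation}
\label{eq:decay}
|r_N^{(j)}(x)|\le\min\Big(1,\frac{\pi}{d(x)}\Big)\ll\omega(x),
\end{equation}
and the case $N=\infty$ follows on taking the limit. The covariance of any
coordinate of $V(x)$ with any coordinate of $V(y)$ has the form
$\pm r_N^{(j)}(x-y)$, and so obeys this bound.

The covariance matrix $\Sigma_N$ of $V(x)$ has trace at most $3$, and
converges to the positive definite matrix
\begin{equation*}
\Sigma_\infty=\begin{pmatrix}1&0&-1/3\\0&1/3&0\\-1/3&0&1/5\end{pmatrix}.
\end{equation*}
Hence, $N$ being large, the eigenvalues of $\Sigma_N$ are at most $3$ and
bounded away from $0$. The density of $V(x)$ is thus $O(e^{-|z|^2/6})$,
and
\begin{equation}
\label{eq:L2}
\E f(V(x))^2\ll\|f\|^2.
\end{equation}

\subsection{Auxiliary lemmas}

\begin{lemma}
\label{lem:cov}
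For $f\in\mathcal H$ we have
\begin{equation}
\label{eq:cov}
\Cov\big(f(V(x)),f(V(y))\big)\ll\omega(x-y)^2\|f\|^2,
\end{equation}
and consequently $\E W(f)^2\ll\|f\|^2$.
\end{lemma}

\begin{proof}
The vectors $\Sigma_N^{-1/2}V(x)$ and $\Sigma_N^{-1/2}V(y)$ are standard
Gaussian, and by~\eqref{eq:decay} their cross-covariance matrix has
operator norm $\rho\ll\omega(x-y)$. By the singular value decomposition,
two orthogonal transformations turn them into standard Gaussian vectors
$\xi$ and $\eta$ with $\E\xi_i\eta_j=\rho_i\delta_{ij}$, where
$0\le\rho_i\le\rho\le1$.

The products $H_k$, $k\in\Z_{\ge0}^3$, of normalized Hermite polynomials
form an orthonormal basis for the standard Gaussian measure on $\R^3$. As
the three pairs $(\xi_i,\eta_i)$ are independent, Mehler's formula gives
$\E H_k(\xi)H_l(\eta)=\delta_{kl}\,\rho_1^{k_1}\rho_2^{k_2}\rho_3^{k_3}$.
Expand
\begin{equation*}
f(V(x))=\sum_kp_kH_k(\xi),\qquad f(V(y))=\sum_kq_kH_k(\eta).
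\end{equation*}
Since $f$ is even, the terms of degree $k_1+k_2+k_3=1$ vanish. Hence, by
the Cauchy--Schwarz inequality, the covariance has absolute value
\begin{equation*}
\bigg|\sum_{k_1+k_2+k_3\ge2}p_kq_k\,\rho_1^{k_1}\rho_2^{k_2}\rho_3^{k_3}\bigg|
\le\rho^2\,\E f(V(0))^2,
\end{equation*}
and~\eqref{eq:cov} follows from~\eqref{eq:L2}. Integrating it over
$[0,T]^2$ and using~\eqref{eq:omega} gives the second claim.
\end{proof}

\begin{lemma}
\label{lem:poly}
Proposition~\ref{prop:clt} holds when $f=P$ is an even polynomial.
\end{lemma}

\begin{proof}
Let $C_N(x)=\Cov(P(V(0)),P(V(x)))$. By stationarity,
\begin{equation*}
\E W(P)^2=2\int_0^T\Big(1-\frac xT\Big)C_N(x)\,dx.
\end{equation*}
The moments of a centered Gaussian vector are polynomials in its
covariances, so $C_N(x)\to C_\infty(x)$ for each $x$. Also
$C_N(x)\ll_P\omega(x)^2$ by~\eqref{eq:cov}. In the range $\pi N<x\le T$,
if it is nonempty, we have $T-x\le d(x)$. The integrand there is
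$\ll_P\omega(x)/T$, and contributes $\ll_P(\log T)/T$
by~\eqref{eq:omega}. In the remaining range $\omega(x)=1/(1+x)$, so
dominated convergence gives
\begin{equation*}
\E W(P)^2\to2\int_0^\infty C_\infty(x)\,dx=:\sigma(P)^2.
\end{equation*}

By the method of moments, it remains to show that for each $p\ge3$ the
$p$th cumulant
\begin{equation*}
\kappa_p(W(P))=T^{-p/2}\int_{[0,T]^p}
\kappa\big(P(V(x_1)),\dots,P(V(x_p))\big)\,dx_1\cdots dx_p
\end{equation*}
tends to $0$; here $\kappa$ denotes the joint cumulant. We expand $P$ into
monomials and use Wick's formula in its form for cumulants~\cite{LS}: the
joint cumulant of $p$ monomials in centered jointly Gaussian variables is
the sum, over those pairings of all their factors which link the $p$
monomials into a connected graph, of the product of the covariances of the
pairs.

The number of terms depends only on $p$ and $P$. In each of them, choose a
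spanning tree of the graph. By~\eqref{eq:decay}, the covariance attached
to an edge $\{i,j\}$ of the tree is $\ll\omega(x_i-x_j)$, and every other
covariance has absolute value at most $1$. Integrating out the leaves of
the tree one at a time by~\eqref{eq:omega}, we obtain
\begin{equation*}
\kappa_p(W(P))\ll_{p,P}T^{-p/2}\cdot T(\log T)^{p-1}\to0.\qedhere
\end{equation*}
\end{proof}

\subsection{Concluding the proof of Proposition \ref{prop:clt}}

\begin{proof}
Let $\epsilon>0$. Polynomials are dense in $L^2$ of a Gaussian measure, so
there is a polynomial $P$ with $\|f-P\|<\epsilon$. Replacing $P(z)$ by
$\frac12(P(z)+P(-z))$, we may take it to be even. By Lemma~\ref{lem:cov},
$\E(W(f)-W(P))^2\ll\epsilon^2$.

By Lemma~\ref{lem:poly}, the upper and lower limits of $(\E W(f)^2)^{1/2}$
are then both $\sigma(P)+O(\epsilon)$. As $\epsilon$ is arbitrary, they
are equal. Call their common value $\sigma(f)$, so that
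$\sigma(P)=\sigma(f)+O(\epsilon)$. For fixed $s\in\R$,
\begin{equation*}
\E e^{isW(f)}=\E e^{isW(P)}+O(|s|\epsilon)
=e^{-s^2\sigma(f)^2/2}+O(|s|\epsilon)+o(1),
\end{equation*}
and the proposition follows on letting $\epsilon\to0$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:short}}
\label{sec:proof}

\subsection{The variance and the limit law}

Let $Z_N(T)$ be the number of zeros of $Y_N$ on $[0,T]$. Almost surely
$Y_N(0)\ne0$, and $Y_N$ and $Y_N'$ have no common zero on $[0,T]$. The
latter is Bulinskaya's lemma, and may be seen as follows. The integral
$\int_0^T|Y_NY_N'|^{-1/3}\,dx$ has finite expectation. On the other hand
it diverges if there is a common zero $x_0$, since $|Y_NY_N'|$ is then at
most a constant times $|x-x_0|^3$.

Thus~\eqref{eq:count} applies to $Y_N$ almost surely.
By~\eqref{eq:phi bound} we have $\phi\in\mathcal H$, because $|uv|^{-2/3}$
is locally integrable, and so
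\begin{equation*}
\bigg|\frac{Z_N(T)-\E Z_N(T)}{\sqrt T}-W(\phi)\bigg|\le\frac{2}{\sqrt T}.
\end{equation*}
Put $c=2\pi\sigma(\phi)^2$. Proposition~\ref{prop:clt} shows that
\begin{equation}
\label{eq:limit}
\frac{\Var Z_N(T)}{T}\to\frac{c}{2\pi},\qquad
\frac{Z_N(T)-\E Z_N(T)}{\sqrt T}\to N\Big(0,\frac{c}{2\pi}\Big)
\ \text{ weakly}.
\end{equation}
By stationarity, $Z_{X_N}(\alpha_N,\beta_N)$ has the same law as
$Z_N(T_N)$, and $Z_{X_N}=Z_N(2\pi N)$. Both theorems therefore follow once
we know that $c>0$.

\subsection{Positivity of $c$}

We use a Cram\'er--Rao type argument. It amounts to the familiar lower
bound for the variance by its second chaos (see e.g.~\cite{LR}), but needs
no expansion. Rice's formula~\cite[chapter 3]{AW} states that a centered
stationary Gaussian process with $C^1$ paths and covariance function $r$,
$r(0)>0$, has on average
\begin{equation}
\label{eq:Rice}
\frac{\ell}{\pi}\sqrt{-r''(0)/r(0)}
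\end{equation}
zeros on an interval of length $\ell$.

The variables $\zeta_n=\frac12(a_n^2+b_n^2)-1$ are orthonormal and have
mean zero. Fix $n\le N$, and change the variance of both $a_n$ and $b_n$
from $1$ to $s>0$. The process $X_N$ remains stationary, and the density
of its coefficients is multiplied by $s^{-1}e^{(1-1/s)(\zeta_n+1)}$.
Hence, by~\eqref{eq:Rice},
\begin{equation*}
\E\Big[Z_{X_N}\,s^{-1}e^{(1-1/s)(\zeta_n+1)}\Big]
=2\sqrt{\frac{N\lambda_2+(s-1)n^2}{N+s-1}}.
\end{equation*}
Since $Z_{X_N}\le2N$ almost surely, we may differentiate under the
expectation at $s=1$, and find that
$\E[Z_{X_N}\zeta_n]=(n^2-\lambda_2)/(N\sqrt{\lambda_2})$. By Bessel's
inequality,
\begin{equation*}
\Var Z_{X_N}\ge\sum_{n=1}^N\frac{(n^2-\lambda_2)^2}{N^2\lambda_2}
\sim\frac{\frac15-\frac19}{\frac13}\,N=\frac{4}{15}N.
\end{equation*}
Thus $c\ge4/15$, and Theorems~\ref{thm:main} and~\ref{thm:short} are
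proved.\qed

\subsection{Evaluating the constant $c$}

By~\eqref{eq:limit} we may compute $c$ from the single process
$Y=Y_\infty$; write $Z=Z_\infty(T)$. Since $Y$ has $C^1$ paths and
$(Y(0),Y(x))$ is nondegenerate for $x\ne0$, Rice's formula for the second
factorial moment~\cite[Theorem 3.2]{AW} applies. It reads
\begin{equation*}
\E[Z(Z-1)]=2\int_0^T(T-x)\,
\frac{\E\big[\,|Y'(0)Y'(x)|\;\big|\;Y(0)=Y(x)=0\,\big]}
{2\pi\sqrt{1-g(x)^2}}\,dx.
\end{equation*}
Under the conditioning, $Y'(0)$ and $Y'(x)$ are centered Gaussians with
common variance $\mu=\frac13-g'^2/(1-g^2)$ and covariance
$-g''-gg'^2/(1-g^2)=-\mu R$. The mean of the absolute value of their
product is therefore $\frac2\pi\mu(\sqrt{1-R^2}+R\arcsin R)$, so the
fraction in the integrand equals $(1+h(x))/3\pi^2$. As
$\E Z=T/(\pi\sqrt3)$ by~\eqref{eq:Rice}, we obtain
\begin{equation*}
\frac{\Var Z}{T}=\frac1{\pi\sqrt3}
+\frac{2}{3\pi^2}\int_0^T\Big(1-\frac xT\Big)h(x)\,dx.
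\end{equation*}
The left side is finite and $h\ge-1$, so $h$ is integrable on bounded
intervals. For large $x$, each of $g$, $g'$, $g''$ and $R$ is $O(1/x)$,
whence $h(x)=O(1/x^2)$. Letting $T\to\infty$ and multiplying by $2\pi$
gives~\eqref{eq:c}.

\end{document}
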